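\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\z}{\Theta}
\newcommand{\ls}{|L|}
\newcommand{\lcn}{\lambda_{c^r_n}}
\newcommand{\pone}{\mathbb{P}^1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title{Direct images of determinant line bundles on moduli spaces of
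one-dimensional sheaves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}\textbf{Abstract:}
Let $M$ be the moduli space of semistable one-dimensional sheaves with
determinant $L$ and Euler characteristic zero on a surface $X$. Let $\z$ be
its theta line bundle and $\pi:M\ra\ls$ the support map. For certain $L$ on
$\mathbb{P}^2$, $\mathbb{F}_0$ and $\mathbb{F}_1$, Yuan proved that
$R^1\pi_*\z^r=0$ for $r>0$ and that $\pi_*\z\simeq\mo_{\ls}$, and computed
every $\pi_*\z^r$ in genus one and two. We give a short proof of these
theorems which needs no analysis of sheaves on non-reduced curves. The main
observation is that an anticanonical section through two points turns an
obstruction into a non-scalar endomorphism of a stable sheaf. The vanishing
theorem and the formula for $\pi_*\z$ are obtained on all del Pezzo surfaces
of degree at least three, for numerically $2$-connected smooth curves of
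positive genus.
\end{flushleft}

\section{Introduction}

Let $X$ be a smooth complex projective surface with canonical bundle $K$, and
let $L$ be a nontrivial effective line bundle on it. Let $M$ be the moduli
space of semistable one-dimensional sheaves with determinant $L$ and Euler
characteristic zero. The class $c^r_n=r[\mo_X]-n[\mo_{pt}]$ defines a
determinant line bundle $\lcn$ on $M$. Le Potier's Strange Duality conjecture
relates its sections to those of a line bundle on the moduli space of sheaves
of class $c^r_n$. To test the conjecture one needs the series
\[Z^r(t)=\sum_n h^0(M,\lcn)\,t^n.\]
This is the Hilbert series of $\pi_*\z^r$, where $\z=\lambda_{c^1_0}$ and
$\pi:M\ra\ls$ is the support map.

Following Danila's work on plane curves of degree at most three \cite{Da},
Yuan \cite{Y1} studied $\pi_*\z^r$ for the pairs $(X,L)$ in Example \ref{ex}
below. The main theorem there, \cite[Theorem 4.3.1]{Y1}, says that for $r>0$
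the sheaf $R^1\pi_*\z^r$ vanishes, that $\pi_*\z^r$ is torsion-free and is
locally free where the fibers have the expected dimension, and that
$\pi_*\z\simeq\mo_{\ls}$. Theorems 4.4.1 and 4.5.2 of \cite{Y1} then split
$\pi_*\z^r$ into line bundles in genus one and two. We reprove all three
theorems, as Theorems \ref{main} and \ref{low}. The first comes out in a
stronger form: it holds on more surfaces, all higher direct images vanish, and
$\pi_*\z^r$ is reflexive.

The central difficulty is to show that sheaves on bad curves, especially
non-reduced ones, contribute neither components nor divisors to $M$. Two
approaches have been used. The one in \cite{Y1} follows Le Potier
\cite[Lemma 3.2]{LP} and proves that $\mathcal{E}xt^1(\mf,\mf)$ is globally
generated by Castelnuovo--Mumford regularity. It needs a very ample $H$ with
$K+H$ negative on the support of $\mf$. This fails on $\mathbb{F}_1$, where a
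separate dimension count and a classification of sheaves on multiple fibers are
required. The later approach estimates the dimensions of families of sheaves on
multiple curves \cite{Y2,MS,Y4}. It proves more, namely that $\pi$ is
equidimensional, but it is considerably longer.

We use instead the fact that a stable sheaf has only scalar endomorphisms. It
gives in a few lines that $\Ext^2(\mf,\fm_x\mf)=0$ for every $x\in X$
(Lemma \ref{key}, which appears to be new). A tangent space computation then
shows that, outside codimension two, $M$ consists of line bundles on curves.
There are no exceptional cases. Two further steps also become short. The
canonical bundle of $M$ is read off from the tangent sequence of $\pi$, which
replaces the $K$-theoretic calculation of \cite[Appendix C]{Y1}. Genus one and
genus two are settled by a single argument with subsheaves of $\omega_C$.

We keep two ideas of \cite{Y1}: the use of Kodaira vanishing, and the induction
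on $r$ by restriction to the theta divisor. Other borrowed ideas are credited
where they occur. No result of the papers cited so far is assumed in our proofs.

Section 2 lists the general facts that we use, and Section 3 recalls $\pi$ and
$\z$. Section 4 contains the results. It begins, for completeness, with the
elementary case of non-positive genus. It then treats the geometry of $M$, the
main theorem, and the cases of genus one and two.

\section{Preliminaries}

In this paper a \emph{semistable} sheaf is a one-dimensional sheaf with
$\chi=0$ whose nonzero proper subsheaves all have $\chi\leq0$. Equivalently,
its nonzero proper quotients all have $\chi\geq0$. It is \emph{stable} if these
inequalities are strict. Semistable sheaves are pure, and the endomorphisms of
a stable sheaf are scalars. For torsion sheaves $\ma,\mb$ on $X$, Serre duality
and Riemann--Roch read
\begin{equation}\label{rr}
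\Ext^2(\ma,\mb)^\vee\simeq\Hom(\mb,\ma\otimes K),\qquad
\chi(\ma,\mb)=-c_1(\ma).c_1(\mb).
\end{equation}

The projective scheme $M$ is a good quotient $\phi:\Omega\ra M$ by a reductive
group, where $\Omega$ is a subscheme of a Quot scheme, open if $H^1(\mo_X)=0$.
Let $\me$ be the universal sheaf on $X\times\Omega$, and let $\Omega^s$ and
$M^s$ be the stable loci. When $H^1(\mo_X)=0$ we have the following
\cite[Chapters 2 and 4]{HL}. At a point of $\Omega$ representing $\mf$, the
Kodaira--Spencer map $T\Omega\ra\Ext^1(\mf,\mf)$ is surjective, and $\Omega$ is
smooth if $\Ext^2(\mf,\mf)=0$. The map $\Omega^s\ra M^s$ is a principal bundle,
and $T_{[\mf]}M^s=\Ext^1(\mf,\mf)$.

A first order deformation of a sheaf $\ma$ is an extension of $\ma$ by itself,
with class $\xi_\ma\in\Ext^1(\ma,\ma)$. If a map $a:\ma\ra\mb$ extends to first
order deformations of $\ma$ and $\mb$, we get a morphism of extensions, so
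\begin{equation}\label{def}
a\circ\xi_\ma=\xi_\mb\circ a\quad\text{in }\Ext^1(\ma,\mb).
\end{equation}

Finally, we use two general theorems. By Boutot's theorem \cite{Bo}, a good
quotient of a smooth complex variety by a reductive group has rational
singularities, so it is normal and Cohen--Macaulay. Kodaira vanishing holds on a
projective variety $V$ with rational singularities: $H^i(\omega_V\otimes A)=0$
for $A$ ample and $i>0$ \cite[Theorems 2.64 and 5.10]{KM}.

\section{The line bundles $\lcn$ on $M$}

This section recalls standard constructions; see \cite[Chapter 8]{HL} and
\cite{LP}.

A pure one-dimensional sheaf on $X$ has depth one, hence projective dimension
one. So there is a resolution $0\ra\ma\ra\mb\ra\me\ra0$ by vector bundles of
equal rank. The determinant of $\ma\ra\mb$ cuts out a family of curves in $\ls$,
the (Fitting) \emph{supports}, and this defines $\pi:M\ra\ls$. Each sheaf is a
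module over the structure sheaf of its support.

Let $p$ denote the projection from $X\times S$ to $S$, for any $S$. If $c$ is an
integral combination of $[\mo_X]$ and classes of points, then
$(\det Rp_*(\me\otimes c))^{-1}$ descends to a line bundle $\lambda_c$ on $M$.
The same formula gives the pullback of $\lambda_c$ to the base of any flat
family of semistable sheaves with determinant $L$. Put $\z=\lambda_{[\mo_X]}$.
Restricting the resolution to $\{x\}\times\Omega$ shows that
$\lambda_{[\mo_x]}\simeq\pi^*\mo_{\ls}(-1)$. Hence
\[\lcn\simeq\z^r(n):=\z^r\otimes\pi^*\mo_{\ls}(n).\]

Near a point representing $\mf$, the complex $Rp_*\me$ is given by a square
matrix of size $h^0(\mf)$, compatibly with base change. The determinants of
these matrices define a section $\theta$ of $\z$. Its zero scheme $D$ is
supported on the sheaves with $h^0=h^1\neq0$.

For $H$ very ample and $m\gg n\gg0$, the construction of $M$ by geometric
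invariant theory shows that $\lambda_c$ is ample for
$c=m[\mo_X(nH)]-n[\mo_X(mH)]$ \cite[Propositions 7.6 and 7.7]{AK}. This class is
$(m-n)[\mo_X]$ plus classes of points. Since $\pi^*\mo_{\ls}(1)$ is nef, it
follows that
\begin{equation}\label{ample}
\z^r(s)\text{ is ample for }r>0\text{ and }s\gg0.
\end{equation}

\section{Main results}

Write $l=\dim\ls$, and let $g$ be the arithmetic genus of the curves in $\ls$.
A direct summand $\mo_{\ls}(-i)$ of $\pi_*\z^r$ contributes $t^i/(1-t)^{l+1}$
to $Z^r(t)$.

\subsection{Non-positive genus}

This subsection is not used later. It condenses the argument of
\cite[Proposition 4.1.1]{Y1}. Like that argument it deals with closed points, so
here we give $M$ its reduced structure. If $-K$ is ample then $M$ is already
reduced, by the proof of Lemma \ref{smooth}.

\begin{prop}
Let $X$ be any surface. Suppose that every nonzero effective divisor contained
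in a member of $\ls$ has arithmetic genus $\leq0$. Then $\pi$ is an isomorphism
and $\z$ is trivial, so $\pi_*\z^r\simeq\mo_{\ls}$ for all $r$.
\end{prop}
\begin{proof}
Let $\mf$ be a stable factor of a sheaf in $M$, and let $C$ be the smallest
divisor whose equation annihilates $\mf$. As $(K+C).C<0$, some component
$\Gamma\simeq\pone$ has $(K+C).\Gamma<0$, that is, $d:=(C-\Gamma).\Gamma\leq1$.
The image of $\mf(\Gamma-C)\ra\mf$ is a nonzero vector bundle on $\Gamma$. If
$\mo_\Gamma(a)$ is a summand of it, then $\mo_\Gamma(a)$ is a subsheaf of $\mf$
and $\mo_\Gamma(a+d)$ is a quotient. So $a\leq-1\leq a+d\leq a+1$. One of these
two sheaves therefore has $\chi=0$, and $\mf\simeq\mo_\Gamma(-1)$ by stability.

It follows that $\theta$ has no zeros, and that the fiber over
$\sum\Gamma_i\in\ls$ is the single point $[\bigoplus\mo_{\Gamma_i}(-1)]$. Thus
$\pi$ is projective and bijective with smooth target, hence an isomorphism.
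\end{proof}

\subsection{The geometry of $M$}

From now on we assume:

$(\mathbf{A}_1)$ $-K$ is very ample;

$(\mathbf{A}_2)$ $\ls$ contains a smooth connected curve of genus $g\geq1$, and
$L_1.L_2\geq2$ whenever $L=L_1+L_2$ with $L_1,L_2$ effective and nonzero.

\noindent In particular $H^1(\mo_X)=H^2(\mo_X)=0$. The pairs $(X,L)$ of
\cite[Theorem 4.3.1]{Y1} are the following.

\begin{example}\label{ex}
(a) $X=\mathbb{P}^2$ and $L=\mo(d)$ with $d\geq3$.

(b) $X=\mathbb{F}_e$ with $e=0,1$, and $L=2G+nF$ with $n\geq e+2$. Here $F$ is
the fiber class and $G$ is a section with $G^2=-e$. We have $K=-2G-(e+2)F$,
$g=n-e-1$ and $K+L=(g-1)F$.
\end{example}

Both conditions hold for these pairs. Indeed $-K$ and $L$ are very ample. In
(a) the products $L_1.L_2$ are $a(d-a)$ with $0<a<d$. In (b) they are $2b$ if one
summand is $bF$, and $n-e$ otherwise.

\begin{lemma}\label{curves}
We have $l+g=L^2+1$, and the non-integral curves have codimension at least $2$
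in $\ls$.
\end{lemma}
\begin{proof}
An integral curve $\Gamma$ has $h^1(\mo_\Gamma(\Gamma))=h^0(K|_\Gamma)=0$, so
$\dim|\Gamma|=\frac12\Gamma.(\Gamma-K)$. Taking $\Gamma\in\ls$ gives the first
claim. The non-integral members of $\ls$ lie in finitely many families
$|\Gamma_1|+\dots+|\Gamma_k|$ with $\Gamma_i$ integral and $k\geq2$. Such a
family has dimension $l-\frac12\sum\Gamma_i.(L-\Gamma_i)\leq l-k$.
\end{proof}

\begin{lemma}\label{smooth}
$\Ext^2(\ma,\mb)=0$ for all semistable sheaves $\ma,\mb$. Hence $\Omega$ is
smooth, $M$ has rational singularities, and $M^s$ is smooth of dimension $l+g$.
\end{lemma}
\begin{proof}
The image $\ms$ of a nonzero map $\mb\ra\ma\otimes K$ would satisfy
$0\leq\chi(\ms)<\chi(\ms\otimes K^{-1})\leq0$. The rest follows from
(\ref{rr}) and the facts in Section 2.
\end{proof}

The next lemma is the key step. Let $\fm_x$ be the ideal sheaf of $x\in X$.

\begin{lemma}\label{key}
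$\Ext^2(\mf,\fm_x\mf)=0$ for all $[\mf]\in M^s$ and $x\in X$.
\end{lemma}
\begin{proof}
Otherwise there is a nonzero map $\psi:\fm_x\mf\ra\mf\otimes K$. By purity,
$\psi$ is nonzero at the generic point of some component $\Gamma$ of the support
$C$ of $\mf$.

Embed $X$ by $-K$, and choose $y\in C-\{x\}$ such that $\Gamma$ is not the line
$\overline{xy}$. If $\Gamma$ is not a line, any $y$ will do. If it is a line,
then $\Gamma^2=-1$ while $L^2=2g-2-K.L>0$, so $C$ has another component and we
take $y\notin\Gamma$. Some hyperplane now contains $x$ and $y$ but not $\Gamma$.
Let $s\in H^0(K^{-1})$ be its equation. The composite
\[\mf\otimes K\xrightarrow{\ s\ }\fm_x\mf\xrightarrow{\ \psi\ }\mf\otimes K\]
is nonzero at the generic point of $\Gamma$. It is not surjective at $y$, because
$s(y)=0$ and $\fm_x\mf=\mf$ near $y$. So it is not a scalar, which contradicts
the stability of $\mf$.
\end{proof}

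Let $M^\circ\subset M^s$ be the open set of stable sheaves with
$\dim\mf/\fm_x\mf\leq1$ for all $x$. These are the stable sheaves which are line
bundles on their supports. The next proposition is due to Le Potier \cite{LP}
on $\mathbb{P}^2$ and to Yuan \cite{Y1} in Example \ref{ex}(b). The first half
of its proof is the infinitesimal form of a standard count of extensions;
compare \cite[Section 2]{Y2}.

\begin{prop}\label{codim}
$M^\circ$ is dense in $M$, and its complement has codimension at least $2$.
\end{prop}
\begin{proof}
We first prove this for $\phi^{-1}(M^\circ)$ in the smooth scheme $\Omega$.

\emph{Sheaves which are not stable.} The set $\Omega-\Omega^s$ is the image of
the relative Quot scheme $Q\ra\Omega$ of sequences
\[0\ra\mf_1\xrightarrow{\ i\ }\mf\xrightarrow{\ q\ }\mf_2\ra0\]
with $\mf_1,\mf_2$ nonzero and $\chi(\mf_2)=0$. The scheme $Q$ is of finite
type, and $\mf_1,\mf_2$ are semistable. By (\ref{def}) applied to $i$, the
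Kodaira--Spencer class of a tangent vector coming from $Q$ lies in the kernel of
\[\Ext^1(\mf,\mf)\ra\Ext^1(\mf_1,\mf_2),\qquad\xi\mapsto q\circ\xi\circ i.\]
This map is onto, since $\Ext^2(\mf_2,\mf)=\Ext^2(\mf_1,\mf_1)=0$. Its target has
dimension at least $c_1(\mf_1).c_1(\mf_2)\geq2$, by (\ref{rr}) and
$(\mathbf{A}_2)$. So the differential of $Q\ra\Omega$ has cokernel of dimension
at least $2$ at every point. By generic smoothness \cite[III.10.6]{Ha}, the
image of $Q$ has codimension at least $2$.

\emph{Stable sheaves which are not line bundles.} Fix $x\in X$ and $k\geq2$. Let
$W\subset\Omega^s$ be the reduced locally closed subscheme where
$\dim\mf/\fm_x\mf=k$. Then $\me|_{\{x\}\times W}$ is locally free. So along a
tangent vector to $W$, the quotient map $q:\mf\ra\mf/\fm_x\mf=\mo_x^{\oplus k}$
extends to a map to the trivial deformation of $\mo_x^{\oplus k}$. By
(\ref{def}), the Kodaira--Spencer class of this vector lies in the kernel of
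\[\Ext^1(\mf,\mf)\ra\Ext^1(\mf,\mo_x^{\oplus k}),\qquad\xi\mapsto q\circ\xi.\]
This map is onto by Lemma \ref{key}. Since $\chi(\mf,\mo_x)=0$, its target has
dimension at least $\dim\Hom(\mf,\mo_x^{\oplus k})=k^2$. Thus $W$ has codimension
at least $4$. As $x$ moves over the surface, these sets sweep out a locus of
codimension at least $2$.

Since $\phi$ is surjective, $M^\circ$ is dense. Suppose that $M-M^\circ$ contains
a prime divisor. As $M$ is normal, this divisor is generically cut out by one
equation. Its preimage then contains a divisor of $\Omega$, which we have just
excluded.
\end{proof}

The smoothness statement below is Le Potier's \cite{LP}, and the formula for
$\omega_M$ is that of \cite[Proposition 4.2.11]{Y1}. We obtain both from one
exact sequence.

\begin{prop}\label{canonical}
The map $\pi$ is smooth on $M^\circ$, the scheme $M$ is integral, and
$\omega_M\simeq\pi^*\mo_{\ls}(K.L)$.
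\end{prop}
\begin{proof}
The universal curve $\mc\subset X\times\ls$ has the resolution
\begin{equation}\label{univ}
0\ra L^{-1}\boxtimes\mo_{\ls}(-1)\ra\mo_{X\times\ls}\ra\mo_\mc\ra0.
\end{equation}
So the spaces $H^1(\mo_C)$ are the fibers of the bundle
$R^1p_*\mo_\mc\simeq H^2(L^{-1})\otimes\mo_{\ls}(-1)$, which has rank $g$.

Let $[\mf]\in M^\circ$ have support $C$. By Nakayama's lemma, a first order
deformation of $\mf$ is locally generated by one element, so it is a line bundle
on its own support. Hence the kernel of $d\pi$ at $[\mf]$ consists of the
deformations of $\mf$ as a line bundle on the fixed curve $C$. It is the image of
the natural injection
$H^1(\mo_C)=H^1(\mathcal{E}nd\,\mf)\ra\Ext^1(\mf,\mf)$, which is defined in
families. Since $\dim M^\circ=l+g$, the map $d\pi$ is onto, and we have an exact
sequence
\[0\ra\pi^*\mo_{\ls}(-1)^{\oplus g}\ra T_{M^\circ}\ra\pi^*T_{\ls}\ra0.\]
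Taking determinants gives
$\omega_{M^\circ}\simeq\pi^*\mo_{\ls}(g-l-1)=\pi^*\mo_{\ls}(K.L)$. This extends
to $M$ by Proposition \ref{codim}, because $M$ is normal and $\omega_M$ is
reflexive.

As $\pi$ is open on $M^\circ$, the line bundles on smooth curves are dense in
$M^\circ$, hence in $M$. They form a smooth family with irreducible fibers
$\Pic^{g-1}(C)$ over an irreducible base. So $M$ is irreducible.
\end{proof}

\subsection{Positive genus and the case $r=1$}

As in \cite{Y1}, let $\ls^{int}\subset\ls$ be the open set over which the fibers
of $\pi$ have dimension $g$.

\begin{thm}\label{main}
Assume $(\mathbf{A}_1)$ and $(\mathbf{A}_2)$, and let $r>0$.

1. $R^i\pi_*\z^r=0$ for all $i>0$.

2. $\pi_*\z^r$ is reflexive, in particular torsion-free. Over $\ls^{int}$ the map
$\pi$ is flat and $\pi_*\z^r$ is locally free of rank $r^g$. Moreover
$\pi_*\z\simeq\mo_{\ls}$.
\end{thm}

In particular $Z^1(t)=1/(1-t)^{l+1}$.

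\begin{proof}[Proof of Statement 1]
By Proposition \ref{canonical}, $\z^r(s)\simeq\omega_M\otimes\z^r(s-K.L)$. So
(\ref{ample}) and Kodaira vanishing give $H^i(M,\z^r(s))=0$ for $i>0$ and
$s\gg0$. By the Leray spectral sequence and Serre vanishing, this group equals
$H^0((R^i\pi_*\z^r)(s))$ for $s\gg0$. Hence $R^i\pi_*\z^r=0$.
\end{proof}

\begin{proof}[Proof of Statement 2]
The sheaf $\pi_*\z^r$ is torsion-free because $M$ is integral and dominates
$\ls$. By Propositions \ref{codim} and \ref{canonical}, a subset of codimension
at least $2$ in $\ls$ has preimage of codimension at least $2$ in the normal
variety $M$. So local sections of $\pi_*\z^r$ extend across such subsets, and
$\pi_*\z^r$ is reflexive \cite[Proposition 1.6]{Ha2}.

Since $M$ is Cohen--Macaulay and $\ls$ is smooth, $\pi$ is flat over $\ls^{int}$
\cite[III, Exercise 10.9]{Ha}. By Statement 1 and \cite[III.12.11]{Ha},
$\pi_*\z^r$ is locally free there and commutes with base change. For smooth $C$,
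the restriction of $\z$ to $\pi^{-1}(C)=\Pic^{g-1}(C)$ is the principal
polarization, so the rank is $r^g$.

Thus $\pi_*\z$ is reflexive of rank one on a projective space, so it is a line
bundle. If its section $\theta$ vanishes at $C\in\ls$, then $\pi^{-1}(C)$ lies in
$D$. This cannot happen for integral $C$. Indeed, take a line bundle on $C$ with
$H^1=0$, and subtract general points one at a time. Each step lowers $h^0$ by one
and keeps $H^1=0$, so we reach a line bundle with $H^0=H^1=0$, which is stable.
By Lemma \ref{curves} the zero divisor of $\theta$ on $\ls$ is therefore empty,
and $\pi_*\z\simeq\mo_{\ls}$.
\end{proof}

\begin{rem}
The dimension bound of \cite[Corollary 1.3]{Y4} implies that $\ls^{int}=\ls$, so
that $\pi_*\z^r$ is in fact locally free everywhere. We do not use this.
\end{rem}

\subsection{Genus one and two and $r\geq1$}

\begin{thm}\label{low}
Let $(X,L)$ be as in Example \ref{ex} with $g=1$ or $2$, and let $r>0$.

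1. $\ls^{int}=\ls$, so $\pi$ is flat.

2. $\pi_*\z^r\simeq\mo_{\ls}\oplus\bigoplus_{i=2}^rV_i$, where
\[V_i=\begin{cases}
\mo_{\ls}(-i)&\text{if }g=1,\\
\mo_{\ls}(-i)^{\oplus(i+1)}\oplus\mo_{\ls}(-i-1)^{\oplus(i-2)}&\text{if }g=2.
\end{cases}\]
\end{thm}

The generating functions for $g=1$ and $g=2$ are therefore, respectively,
\[Z^r(t)=\frac{1+\sum_{i=2}^rt^i}{(1-t)^{l+1}},\qquad
Z^r(t)=\frac{1+\sum_{i=2}^r\big((i+1)t^i+(i-2)t^{i+1}\big)}{(1-t)^{l+1}}.\]

We parametrize $D$ by the Abel map $Z\mapsto I_Z\omega_C$. An open part of $D$
is described in this way, in any genus, in \cite[Section 3.2]{Y3}.

Let $Y$ be the variety of pairs $(C,Z)$ with $C\in\ls$ and $Z\subset C$ of length
$g-1$, and let $\rho:Y\ra\ls$ be the projection. If $g=1$ then $Y=\ls$. If $g=2$
then $Y=\mc$, which is a projective bundle over $X$. In both cases $Y$ is smooth
and irreducible, and the fibers of $\rho$ have dimension $g-1$. Put
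$N=K\otimes L$, so that $\omega_C=N|_C$. The bundle $N$ is trivial if $g=1$ and is
$\mo_X(F)$ if $g=2$. Let $\mz\subset\mc_Y\subset X\times Y$ be the universal
pair. The sheaves $I_Z\omega_C$ have $\chi=0$ and are the fibers of the flat
family
\begin{equation}\label{family}
\ker\big(N\otimes\mo_{\mc_Y}\ra N\otimes\mo_{\mz}\big).
\end{equation}

\begin{lemma}\label{abel}
The family (\ref{family}) defines a morphism $f:Y\ra M$ over $\ls$, whose image
is the support of $D$.
\end{lemma}
\begin{proof}
For every $C\in\ls$, the sheaf $\omega_C$ is globally generated and
$h^0(\omega_C)=h^1(\mo_C)=g$. By duality on $C$, a nonzero proper subsheaf
$\ms\subset\omega_C$ therefore satisfies
\begin{equation}\label{sub}
h^0(\ms)\leq g-1\leq1\leq\dim\Hom(\ms,\omega_C)=h^1(\ms).
\end{equation}
So $\chi(\ms)\leq0$. Hence each $I_Z\omega_C$ is semistable, and it has
$h^0=h^1=1$. This gives $f$, with $f(Y)\subset D$.

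Conversely, let $[\mf]\in D$ be stable with support $C$. Since $h^1(\mf)\neq0$,
there is a nonzero map $\mf\ra\omega_C$. If it had a nonzero kernel, its image
would be a proper subsheaf of $\omega_C$ with $\chi>0$, contrary to (\ref{sub}).
So it is injective with cokernel of length $g-1$, and $[\mf]\in f(Y)$. As $D$ is
a divisor, its stable points are dense in it by Proposition \ref{codim}. Since
$f(Y)$ is closed, it is all of $D$.
\end{proof}

\begin{proof}[Proof of Statement 1 in Theorem \ref{low}]
Every component of a fiber of $\pi$ has dimension at least $\dim M-l=g$. The
divisor $D$ is ample on the fibers by (\ref{ample}), and it meets each fiber in
dimension at most $g-1$ by Lemma \ref{abel}. So every fiber has dimension $g$.
\end{proof}

\begin{lemma}\label{normal}
$D$ is normal and $f_*\mo_Y\simeq\mo_D$.
\end{lemma}
\begin{proof}
Let $[\mf]\in D$ have integral support $C$. Then $\mf\simeq I_Z\omega_C$ is stable
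and $h^0(\mf)=h^1(\mf)=1$. We show that $D$ is smooth at $[\mf]$ by the classical
argument for theta divisors of Jacobians.

Let $\sigma$ span $H^0(\mf)$. The matrix defining $\theta$ near $\mf$ has size
one, so $\sigma$ extends along every $\xi\in\Ext^1(\mf,\mf)$ tangent to $D$. By
(\ref{def}), such a $\xi$ has $\xi\circ\sigma=0$ in $H^1(\mf)$. On the other hand
the composite
\[H^1(\mo_C)\ra\Ext^1(\mf,\mf)\xrightarrow{\ \circ\,\sigma\ }H^1(\mf)\]
is induced by $\sigma:\mo_C\ra\mf$. This map of sheaves has finite cokernel, so
the composite is onto. Hence some tangent vector of the smooth variety $M^s$ is
not tangent to $D$, and $D$ is smooth at $[\mf]$.

By Lemmas \ref{curves} and \ref{abel}, the rest of $D$ has dimension at most
$(l-2)+(g-1)=\dim D-2$. Also $D$ is Cohen--Macaulay, being a Cartier divisor in
$M$. So $D$ is normal by Serre's criterion. Over integral curves $f$ is injective,
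because $\Hom(\mf,\omega_C)$ is one-dimensional. Thus $f:Y\ra D$ is projective
and birational with normal target, and $f_*\mo_Y\simeq\mo_D$.
\end{proof}

\begin{proof}[Proof of Statement 2 in Theorem \ref{low}]
By (\ref{univ}), the family (\ref{family}) has class
\[[N\boxtimes\mo_Y]-[K\boxtimes\rho^*\mo_{\ls}(-1)]-[N\otimes\mo_\mz].\]
Here $\mz$ is empty if $g=1$, and is the graph of $\mc\ra X$ if $g=2$. Apply
$(\det Rp_*)^{-1}$ and use $\chi(K)=1$. We get $f^*\z\simeq\mo_{\ls}(-1)$ if $g=1$,
and $f^*\z\simeq(N\boxtimes\mo_{\ls}(-1))|_\mc$ if $g=2$.

By Lemma \ref{normal}, $\pi_*(\z^i|_D)\simeq\rho_*f^*\z^i$. We claim that this is
$V_i$ for $i\geq2$. For $g=1$ this is clear. For $g=2$, twisting (\ref{univ})
gives
\[0\ra(K\otimes N^{i-1})\boxtimes\mo_{\ls}(-i-1)\ra N^i\boxtimes\mo_{\ls}(-i)
\ra f^*\z^i\ra0.\]
We have $H^j(X,N^k)=H^j(\pone,\mo(k))$ for all $j,k$. So $h^0(N^i)=i+1$ and
$h^1(N^i)=0$. By Serre duality, $h^0(K\otimes N^{i-1})=0$ and
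$h^1(K\otimes N^{i-1})=i-2$. Pushing forward yields
\[0\ra\mo_{\ls}(-i)^{\oplus(i+1)}\ra\rho_*f^*\z^i\ra
\mo_{\ls}(-i-1)^{\oplus(i-2)}\ra0.\]
Since $l\geq2$, every extension between sums of line bundles on $\ls$ splits.
This proves the claim.

Finally, $R^1\pi_*\z^{i-1}=0$ for $i\geq2$ by Theorem \ref{main}. So restriction
to $D$ gives exact sequences
\[0\ra\pi_*\z^{i-1}\ra\pi_*\z^i\ra V_i\ra0.\]
Starting from $\pi_*\z\simeq\mo_{\ls}$, they split one after another for the same
reason, and the theorem follows.
\end{proof}

\end{document}
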